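\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\CCC{\mathbb C}
\def\NNN{\mathbb N}
\def\RRR{\mathbb R}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On the images of multilinear polynomials in type ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a nonzero multilinear polynomial in $m$ noncommuting variables and let $\M$ be a type ${\rm II}_1$ factor. We prove that the image $f(\M)$ is the space of trace zero elements if $f$ is a sum of commutators, and is all of $\M$ otherwise. This establishes the analogue of the L'vov--Kaplansky conjecture for type ${\rm II}_1$ factors. Moreover, every $A$ in the image can be written as $f(X_1,\dots,X_m)$ with $\|X_1\|\cdots\|X_m\|\le K_f\|A\|$, where $K_f$ depends only on $f$. The case $f=xy-yx$ is the single commutator theorem of Wen, Fang and Yao, together with the uniform bound of Wang. We give applications to all von Neumann algebras of type ${\rm II}_1$, to Lie polynomials and products of polynomials, and to large matrices.
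\end{abstract}

\section{Introduction}

Let $(\M,\tau)$ be a type ${\rm II}_1$ factor. Wen, Fang and Yao \cite{WFY} proved that for each $A\in\M$ there are finitely many projections $E_j$ with sum $I$ such that $E_jAE_j=\tau(A)E_j$. They deduced that every element of trace zero is a single commutator, completing earlier work in \cite{FH,Ma,DS}. In other words, the polynomial $xy-yx$ maps $\M\times\M$ onto $\ker\tau$, as it does for matrices by Shoda's theorem \cite{Sh}. In 2026, Shen, Wang and Zhi \cite{SWZ} obtained a dimension-independent norm bound in Shoda's theorem (see also \cite{Tr}), and Wang \cite{Wa} obtained a uniform bound in all finite von Neumann algebras.

It is natural to ask what happens for other polynomials. A \emph{multilinear polynomial} is an element
\[
f=\sum_{\sigma\in S_m}c_\sigma\,x_{\sigma(1)}\cdots x_{\sigma(m)},\qquad c_\sigma\in\CCC,
\]
of the free algebra. Its image $f(\M)$ is the set of its values on $\M^m$. The L'vov--Kaplansky conjecture \cite[Problem 1.98]{Dn} asserts that the image of $f$ on a full matrix algebra is a vector space. Over $\CCC$ it is known for $2\times2$ matrices \cite{KMR} and for $m=3$ \cite{DK,V2}. It was recently proved for matrices of sufficiently large size in terms of $m$ \cite{As}. Vitas \cite{V1} proved its analogue for algebras with a surjective inner derivation, a hypothesis that no nonzero unital Banach algebra satisfies. See \cite{BM} for a survey.

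We solve this problem for all type ${\rm II}_1$ factors, with a norm bound that does not depend on the factor. The case $m=1$ is trivial, so we assume $m\ge2$ throughout.

\begin{Theorem}[Main Theorem]\label{main}
Let $f\ne0$ be a multilinear polynomial in $m$ variables and let $n\in\NNN$. There is a constant $K=K(f,n)$ with the following property. Let $(\M,\tau)$ be a type ${\rm II}_1$ factor and let $A_1,\dots,A_n\in\M$. If $f$ is a sum of commutators, assume that $\tau(A_k)=0$ for all $k$. Then there are invertible normal operators $X_1,\dots,X_{m-1}\in\M$ of norm at most $2$, and operators $Z_1,\dots,Z_n\in\M$, such that
\[
f(X_1,\dots,X_{m-1},Z_k)=A_k,\qquad \|Z_k\|\le K\|A_k\|\qquad(1\le k\le n).
\]
In particular,
\[
f(\M)=\begin{cases}\ker\tau&\text{if $f$ is a sum of commutators,}\\ \M&\text{otherwise.}\end{cases}
\]
\end{Theorem}

To our knowledge, the description of $f(\M)$ is new even without the norm bound. The proof does not use the theorems of \cite{SWZ,Wa,As}.

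There are two difficulties. First, the number of projections in \cite{WFY} cannot be bounded. If $P$ is a projection and $EPE=\tau(P)E$, then $\tau(E)\le\tau(P)$, so $A=P$ needs at least $1/\tau(P)$ of them. We use instead a paving theorem with a bounded number of projections (Theorem \ref{paving}). Second, paving alone is adapted to the commutator. In a block decomposition, the commutator equation requires division by the differences of spectral parameters. For a general $f$ one must divide by functions that can vanish to higher order, and the gain from paving does not compensate for this. We overcome it by making the diagonal blocks of each $A_k$ into diagonal $p\times p$ operator matrices. On these, a suitable substitution turns $f$ into a Laurent polynomial in one inner automorphism, whose relevant zeros are all simple.

Several ideas come from earlier work. The halving argument in Lemma \ref{diagonal} is that of \cite[Lemma 3.2]{WFY}. The use of pavings together with a planar arrangement of eigenvalues goes back to Johnson, Ozawa and Schechtman \cite{JOS}. The division into cases according to the trace norm follows \cite{SWZ}. Weighted cyclic shifts have been substituted into multilinear polynomials before, for example in \cite{V2}.

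We give three applications.\\

Application to von Neumann algebras of type ${\rm II}_1$.

Because $K$ does not depend on the factor, the description of the image extends to algebras with arbitrary center. This extends the type ${\rm II}_1$ part of Wang's theorem from the commutator to every multilinear polynomial.\\

Application to Lie polynomials and products.

Every nonzero multilinear Lie polynomial takes every value of center-valued trace zero. Every operator is a product of two values of any two prescribed nonzero multilinear polynomials. Both statements come with norm bounds.\\

Application to large matrices.

The equation $f(X_1,\dots,X_m)=A$ can be solved in large matrices with a dimension-independent bound on the operator norms, up to an error that tends to zero in the normalized Hilbert--Schmidt norm. We do not obtain an exact dimension-independent solution for matrices.\\

Section 2 contains three facts about projections. The main theorem is proved in Section 3, and the applications in Section 4.

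\section{Preliminaries}

Let $(\M,\tau)$ be a type ${\rm II}_1$ factor and write $\|X\|_1=\tau(|X|)$. No constant below depends on $\M$. A corner $E\M E$ carries its normalized trace $\tau_E$. A \emph{partition} is a finite family of mutually orthogonal nonzero projections with sum $I$.

For a finite set $\F\subset\M$, a projection $E$ is \emph{$\F$-balanced} if $\tau(EB)=\tau(E)\tau(B)$ for all $B\in\F$. If $H=H^*$, then splitting $H$ into its positive and negative parts gives
\begin{equation}\label{L1}
\|EHE\|_1\le\tau(E|H|).
\end{equation}

We use Lyapunov's convexity theorem in the following form; see \cite[Theorem 5.5]{Ru}.

\begin{Theorem}\label{lyap}
Let $E\in\M$ be a nonzero projection, let $\mathcal A$ be a maximal abelian von Neumann subalgebra of $E\M E$, and let $q\in\NNN$. Given finitely many normal linear functionals $\varphi$ on $\mathcal A$, there are mutually orthogonal projections $Q_1,\dots,Q_q\in\mathcal A$ with sum $E$ such that $\varphi(Q_j)=\varphi(E)/q$ for all $j$ and all the given $\varphi$.
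\end{Theorem}

\begin{Lemma}\label{units}
Let $P_1,\dots,P_q$ be a partition into equivalent projections and let $\F\subset\M$ be finite. There are matrix units $(e_{ab})$ with $e_{aa}=P_a$ such that $\tau(e_{ab}B)=0$ for $a\ne b$ and $B\in\F$.
\end{Lemma}

\begin{proof}
Choose $V_a$ with $V_a^*V_a=P_1$ and $V_aV_a^*=P_a$. By Theorem \ref{lyap}, write $P_1=Q_1+\dots+Q_q$ with
\[
\tau(Q_jV_b^*BV_a)=\frac1q\,\tau(V_b^*BV_a)
\]
for all $j,a,b$ and $B\in\F$. Put $W=\sum_je^{2\pi ij/q}Q_j$ and $e_{ab}=V_aW^{a-b}V_b^*$. For $a\ne b$ we get $\tau(e_{ab}B)=\tau(W^{a-b}V_b^*BV_a)=0$.
\end{proof}

\begin{Lemma}\label{diagonal}
Let $p,n\in\NNN$, put $M=2^{np(p-1)}$, and let $A_1,\dots,A_n\in\M$. There are an identification $\M=M_p(\CCC)\otimes\N$ and a partition $F_1,\dots,F_M$ in the type ${\rm II}_1$ factor $\N$ such that the entries $(A_k)_{ab}\in\N$ satisfy
\[
F_\nu(A_k)_{ab}F_\nu=0\quad(a\ne b),\qquad
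\tau_{F_\nu}\big(F_\nu(A_k)_{aa}F_\nu\big)=\tau(A_k).
\]
\end{Lemma}

\begin{proof}
Let $\F=\{A_1,\dots,A_n\}$. Call $(P_1,\dots,P_p)$ a \emph{row} if the $P_a$ are mutually orthogonal, equivalent, nonzero $\F$-balanced projections. By Theorem \ref{lyap} there is a row with sum $I$.

Fix a row, an index $k$, and $a\ne b$. Put $T=P_aA_kP_b$. Since $\M$ is finite, $T=V|T|$ for some $V$ with $V^*V=P_b$ and $VV^*=P_a$. Take a maximal abelian subalgebra of $P_b\M P_b$ containing $|T|$. In it, write $P_b=Q+Q'$ so as to halve all the functionals
\[
X\mapsto\tau(XB),\qquad X\mapsto\tau(VXV^*B)\qquad(B\in\F\cup\{I\}).
\]
Then $(VQ'V^*)A_kQ=VQ'|T|Q=0$, and likewise $(VQV^*)A_kQ'=0$.

We split the row into two. In positions $a$ and $b$, the first new row has $VQ'V^*$ and $Q$, and the second has $VQV^*$ and $Q'$. Each remaining $P_c$ is split into two equivalent $\F$-balanced halves, one for each row. The $(a,b)$ entry of $A_k$ vanishes in both new rows, and entries that vanished before still vanish.

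Apply this to all current rows, for each of the $np(p-1)$ triples $(k,a,b)$ in turn. We obtain $M$ rows $(E_{\nu,1},\dots,E_{\nu,p})$. All the $E_{\nu,a}$ are equivalent and $\F$-balanced, their sum is $I$, and $E_{\nu,a}A_kE_{\nu,b}=0$ for $a\ne b$. Choose the identification so that $E_{\nu,a}=e_{aa}\otimes F_\nu$.
\end{proof}

\section{Main theorem}

The proof of Theorem \ref{main} has three parts. We first prove a paving theorem and use it to solve finitely many commutator equations with a common normal factor. We then construct the Laurent polynomial attached to $f$. Finally, we combine the two by means of Lemma \ref{diagonal}.

We begin with operators of small trace norm.

\begin{Lemma}\label{low}
Let $r\ge2$, and let $H_1,\dots,H_n\in\M$ be self-adjoint contractions with $\tau(H_k)=0$ and $\|H_k\|_1\le1/(nr^2)$. There is a partition $E_1,\dots,E_r$ such that $\tau(E_jH_k)=0$ and $\|E_jH_kE_j\|\le2/r$ for all $j,k$.
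\end{Lemma}

\begin{proof}
Let $Q_k$ be the spectral projection of $|H_k|$ for $(1/r,1]$. Then $\tau(Q_k)\le1/(nr)$. Hence there is a partition $P_1,\dots,P_r$ into equivalent projections with $P_1\ge\bigvee_kQ_k$.Take matrix units from Lemma \ref{units} with $\F=\{H_1,\dots,H_n\}$, and set
\[
E_j=\frac1r\sum_{a,b}e^{2\pi ij(a-b)/r}e_{ab}.
\]
Then $\tau(E_jH_k)=\tau(H_k)/r=0$ and $E_jP_1E_j=E_j/r$. The estimate follows from $-P_1\le H_kQ_k\le P_1$ and $\|H_k(I-Q_k)\|\le1/r$.
\end{proof}

The next lemma treats an operator of large trace norm. It is essential that $N$ does not depend on $\delta$.

\begin{Lemma}\label{high}
For $0<t\le1$ there is $N=N(t)$ with the following property. Let $H\in\M$ be a self-adjoint contraction with $\tau(H)=0$ and $\|H\|_1\ge t$. For every $\delta>0$ and every finite $\F\subset\M$, there is a partition $E_1,\dots,E_N$ into $\F$-balanced projections with $\|E_jHE_j\|_1\le\delta\,\tau(E_j)$ for all $j$.
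\end{Lemma}

\begin{proof}
Put $h=\lceil8/t\rceil$, $r=\lceil4h/t\rceil$ and $N=4r$. Choose $L$ so that $q=rL$ satisfies $2/q\le\delta$.

\emph{Step 1: approximation by a matrix.} In a maximal abelian subalgebra containing $H$, choose a partition $P_1,\dots,P_q$ into projections of trace $1/q$ such that
\[
\mu_aP_a\le HP_a\le\mu_{a-1}P_a,\qquad 1\ge\mu_0\ge\dots\ge\mu_q\ge-1.
\]
Put $\lambda_a=q\,\tau(HP_a)$ and $H'=\sum_a\lambda_aP_a$. The $\lambda_a$ are nonincreasing with sum zero, and $\|H-H'\|_1\le2/q\le\delta$.

We have $\lambda_a\ge t/4$ for $a\le hL$. Otherwise the positive part of $H$ would have trace less than $h/r+t/4\le t/2$, whereas its trace is $\|H\|_1/2$. Similarly, $\lambda_a\le-t/4$ for $a>q-hL$. Let $\Lambda={\rm diag}(\lambda_1,\dots,\lambda_q)$.

\emph{Step 2: we find mutually orthogonal projections $C_1,\dots,C_N\in M_q(\CCC)$, possibly zero, with sum $I$ and $C_j\Lambda C_j=0$.}

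For $1\le l\le L$, let $V_l\subset\CCC^q$ be spanned by the basis vectors with indices $l,l+L,\dots,l+(r-1)L$. Let $g_l$ be the trace of $\Lambda$ on $V_l$. The $g_l$ are nonincreasing with sum zero, and $g_1-g_L\le\lambda_1-\lambda_q\le2$. Thus $|g_l|\le2$. Renumber the spaces $V_l$ so that all partial sums $s_l=g_1+\dots+g_l$ lie in $[-2,2]$. This is achieved by always adding a term of sign opposite to that of the current sum. Note that $s_0=s_L=0$.

Each $V_l$ contains $h$ mutually orthogonal coordinate planes on which $\Lambda$ has one eigenvalue at least $t/4$ and one at most $-t/4$. Since $|s_l/h|\le t/4$, each of these planes contains a unit vector $\xi$ with $\langle\Lambda\xi,\xi\rangle=s_l/h$. For $0<l<L$, let $W_l$ be the span of these $h$ vectors. Put $W_0=W_L=0$. The spaces
\[
V_l'=(V_l\ominus W_l)\oplus W_{l-1}\qquad(1\le l\le L)
\]
form an orthogonal decomposition of $\CCC^q$ and have dimension at most $2r$.

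The compression of $\Lambda$ to $V_l'$ has trace $g_l-s_l+s_{l-1}=0$. So $V_l'$ has an orthonormal basis in which this compression has zero diagonal: take the discrete Fourier transform of an eigenbasis. Label each vector of this basis by its position in the basis and by the parity of $l$. At most $N$ labels occur.

Two distinct vectors $\xi,\xi'$ with the same label lie in $V_l'$ and $V_{l'}'$ with $|l-l'|\ge2$. These are contained in mutually orthogonal $\Lambda$-invariant subspaces, so $\langle\Lambda\xi,\xi'\rangle=0$. Let $C_j$ project onto the span of the vectors with the $j$th label.

\emph{Step 3: balancing.} Add $I$ and $|H-H'|$ to $\F$. By Theorem \ref{lyap}, write $P_a=\sum_{\nu=1}^NP_{a,\nu}$ with $\tau(P_{a,\nu}B)=\tau(P_aB)/N$ for $B\in\F$. Apply Lemma \ref{units} to the partition $(P_{a,\nu})$. It gives a unital copy of $M_q(\CCC)\otimes M_N(\CCC)$ in which $P_{a,\nu}=e_{aa}\otimes e_{\nu\nu}$, and hence $H'=\Lambda\otimes I$. With subscripts taken modulo $N$, set
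\[
E_j=\sum_{\nu=1}^NC_{j+\nu}\otimes e_{\nu\nu}.
\]
Then $\sum_jE_j=I$ and $E_jH'E_j=0$. For $B\in\F$,
\[
\tau(E_jB)=\sum_{a,\nu}(C_{j+\nu})_{aa}\,\frac{\tau(P_aB)}N=\frac{\tau(B)}N.
\]
So each $E_j$ has trace $1/N$ and is $\F$-balanced. Finally, \eqref{L1} gives
\[
\|E_jHE_j\|_1\le\tau(E_j|H-H'|)\le\delta\,\tau(E_j).\qedhere
\]
\end{proof}

\begin{Theorem}\label{paving}
For $n\in\NNN$ and $\varepsilon>0$ there is $R=R(n,\varepsilon)$ with the following property. For all contractions $A_1,\dots,A_n\in\M$ of trace zero, there is a partition $(E_j)$ with at most $R$ members such that $\tau(E_jA_k)=0$ for all $j,k$, and
\[
\sum_j\max_k\|E_jA_kE_j\|^2\le\varepsilon.
\]
\end{Theorem}

\begin{proof}
Passing to real and imaginary parts, with $2n$ and $\varepsilon/4$ in place of $n$ and $\varepsilon$, we may assume that the $A_k$ are self-adjoint. We prove the following statement by induction on $u=0,\dots,n$.

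\emph{For every $\varepsilon>0$ there are $R$ and $\delta\in(0,1]$ such that the conclusion holds whenever $\|A_k\|_1>\delta$ for at most $u$ indices $k$.}

The case $u=n$ is the theorem. The case $u=0$ is Lemma \ref{low} with $r\ge4/\varepsilon$.

Let $u\ge1$. Let $R_0,t$ be the constants for $(0,\varepsilon)$, and let $N=N(t)$ be as in Lemma \ref{high}. Let $R',\delta'$ be the constants for $(u-1,\varepsilon/N)$. Put $\delta=\min(t,\delta')$ and $R=\max(R_0,NR')$.

If $\|A_k\|_1\le t$ for all $k$, use the case $u=0$. Otherwise $\|A_l\|_1>t$ for some $l$, which is then one of the exceptional indices. Apply Lemma \ref{high} to $A_l$ and $\delta'$, with $\F=\{A_k,|A_k|:1\le k\le n\}$. In each of the $N$ resulting corners, all the compressions have trace zero. The compression of $A_l$ has normalized trace norm at most $\delta'$. By \eqref{L1}, that of any $A_k$ has normalized trace norm at most $\|A_k\|_1$. Thus at most $u-1$ of these norms exceed $\delta'$. Apply the induction hypothesis in each corner and combine the partitions.
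\end{proof}

\begin{Proposition}\label{common}
For $n\in\NNN$ there is $C_n$ with the following property. For all contractions $A_1,\dots,A_n\in\M$ of trace zero, there are a normal contraction $Y\in\M$ and operators $T_k\in\M$ such that $A_k=YT_k-T_kY$ and $\|T_k\|\le C_n$.
\end{Proposition}

\begin{proof}
Put $\varepsilon=1/128$, $R=R(n,\varepsilon)$ and $\gamma=2\sqrt{\varepsilon/R}$. We construct successively finer partitions $\mathcal P_0,\mathcal P_1,\dots$. To each $E\in\mathcal P_l$ we attach a closed square $Q_E\subset\CCC$, with sides parallel to the axes and side length $\rho_E\le2^{-l}$, such that
\begin{equation}\label{tree}
\tau(EA_k)=0,\qquad\|EA_kE\|\le2^{-l}\rho_E\qquad(1\le k\le n).
\end{equation}
Start with $\mathcal P_0=\{I\}$ and the square of side $1$ centered at $0$.

Given $E\in\mathcal P_l$, apply Theorem \ref{paving} in $E\M E$. We obtain $E=\sum_jE_j$, with at most $R$ terms, such that $\tau(E_jA_k)=0$ and $\|E_jA_kE_j\|\le2^{-l}\rho_E\beta_j$. Increasing the numbers $\beta_j$ if necessary, we may assume that
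\[
\beta_j\ge\sqrt{\varepsilon/R},\qquad\sum_j\beta_j^2\le2\varepsilon.
\]
Let $d_j$ be the power of $2$ with $4\beta_j\le d_j<8\beta_j$. Then $\sum_jd_j^2<1$. Hence $Q_E$ contains dyadic subsquares of sides $d_j\rho_E$ with disjoint interiors; they can be placed one at a time in order of decreasing size.

Let $Q_{E_j}$ be concentric with the $j$th subsquare and have half its side. Then $2\beta_j\rho_E\le\rho_{E_j}\le\rho_E/2$, so \eqref{tree} holds at level $l+1$. Any two of the squares $Q_{E_j}$ are separated by a horizontal or vertical strip of width $\gamma\rho_E$.

Let $c_E$ be the center of $Q_E$. The commuting normal operators $\sum_{E\in\mathcal P_l}c_EE$ converge in norm to a normal contraction $Y$. It commutes with every $E$ in the construction, and the spectrum of $YE$ in $E\M E$ lies in $Q_E$.

Consider distinct members $E_i,E_j$ of the partition of $E\in\mathcal P_l$, and put $B=E_iA_kE_j$. There is $\theta\in\{\pm1,\pm\sqrt{-1}\}$ such that ${\rm Re}\,\theta(z-w)\ge\gamma\rho_E$ for $z\in Q_{E_i}$ and $w\in Q_{E_j}$. Then
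\[
T=\theta\int_0^\infty e^{-s\theta Y}Be^{s\theta Y}\,ds\in E_i\M E_j
\]
satisfies $YT-TY=B$ and $\|T\|\le\|B\|/(\gamma\rho_E)\le2^{-l}/\gamma$.

Write $\mathcal E_l(A)=\sum_{E\in\mathcal P_l}EAE$. Add these solutions over the pairs $(i,j)$, and take the direct sum over $E\in\mathcal P_l$. This gives $T_k^{(l)}$ with
\[
YT_k^{(l)}-T_k^{(l)}Y=\mathcal E_l(A_k)-\mathcal E_{l+1}(A_k),\qquad
\|T_k^{(l)}\|\le2^{-l}R^2/\gamma.
\]
By \eqref{tree}, $\|\mathcal E_l(A_k)\|\to0$. Take $T_k=\sum_lT_k^{(l)}$ and $C_n=2R^2/\gamma$.
\end{proof}

We now turn to the polynomial $f$. Partition $S_m$ into \emph{rotation classes}, two permutations being in the same class if their words are cyclic rotations of each other. The commutators of words are exactly the differences between a word and one of its rotations. Therefore
\begin{equation}\label{cyclic}
\text{$f$ is a sum of commutators}\iff\sum_{\sigma\in\pi}c_\sigma=0\ \text{ for every class $\pi$}.
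\end{equation}
Let $J_i(\sigma)$ be the set of indices of the letters preceding $x_i$ in $x_{\sigma(1)}\cdots x_{\sigma(m)}$. For $\kappa\in\RRR^m$, put
\[
\kappa(J)=\sum_{i\in J}\kappa_i,\qquad v_i(\sigma)=\kappa(J_i(\sigma)),\qquad v(\sigma)=(v_1(\sigma),\dots,v_m(\sigma)).
\]

\begin{Lemma}\label{laurent}
There are integers $\kappa_1,\dots,\kappa_m$ with sum zero, a prime $p$, and $p$th roots of unity $z_1,\dots,z_{m-1}$ with the following properties.
\begin{enumerate}
\item The numbers $\kappa(J)$, for $J\subset\{1,\dots,m-1\}$, are distinct.
\item The Laurent polynomial
\[
\Phi(\zeta)=\sum_\sigma c_\sigma\,\zeta^{v_m(\sigma)}\prod_{i<m}z_i^{v_i(\sigma)-v_m(\sigma)}
\]
is nonzero, and no $p$th root of unity is a multiple zero of $\Phi$.
\item If $f$ is not a sum of commutators, then $\Phi(1)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the choice of $\kappa$.} Let $\mathbf1=(1,\dots,1)$ and $\mathcal H=\mathbf1^\perp\subset\RRR^m$. We impose finitely many conditions on $\kappa\in\mathcal H$, each of which holds outside a proper algebraic subset. They can then be satisfied simultaneously at an integer point. The first condition is (1).

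Moving the first letter $x_j$ of a word to the end subtracts $\kappa_j\mathbf1$ from $v(\sigma)$. Hence
\[
w_\pi=\big(v_i(\sigma)-v_m(\sigma)\big)_{i<m}
\]
depends only on the class $\pi$ of $\sigma$. Take the representative beginning with $x_m$. The $i$th coordinate of $w_\pi$ is then $\kappa_m+\kappa(J)$, where $J$ indexes the letters strictly between $x_m$ and $x_i$. So, under (1), distinct classes have distinct vectors $w_\pi$.

The second condition is the following.
\begin{itemize}
\item[$(*)$] If $\sigma,\sigma',\sigma''$ are distinct and $\sigma,\sigma'$ are in different classes, then $v(\sigma),v(\sigma'),v(\sigma'')$ are not collinear.
\end{itemize}
We check that it holds generically. Write $v(\sigma)=G_\sigma\kappa$, where the $(i,j)$ entry of $G_\sigma$ is $1$ if $j\in J_i(\sigma)$ and $0$ otherwise. The matrices $b=G_{\sigma'}-G_\sigma$ and $b'=G_{\sigma''}-G_\sigma$ are skew-symmetric. Under (1) we have $b\kappa\notin\RRR\mathbf1$. Thus the skew form defined by $b$ is nonzero on $\mathcal H$, and $b|_{\mathcal H}$ has rank at least two.

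Suppose that $b\kappa$ and $b'\kappa$ were linearly dependent for every $\kappa\in\mathcal H$. Write $b'\kappa=c(\kappa)\,b\kappa$ when $b\kappa\ne0$. If $b\kappa$ and $b\tilde\kappa$ are independent, then considering $\kappa+\tilde\kappa$ gives $c(\kappa)=c(\tilde\kappa)$. As the rank is at least two, $c$ is constant. The skew-symmetric matrix $b'-cb$ then vanishes on a hyperplane. It has rank at most one, and so it is zero. This makes three distinct $0$--$1$ matrices collinear, which is impossible. So $(*)$ holds generically.

For the third condition, put $\Phi_\pi(\zeta)=\sum_{\sigma\in\pi}c_\sigma\zeta^{v_m(\sigma)}$, and fix a class $\pi_0$ on which $c_\sigma$ is not identically zero. We require that $\Phi_{\pi_0}$ vanish to order at most one at $\zeta=1$. The sets $J_m(\sigma)$, $\sigma\in\pi_0$, form a strictly increasing chain from $\emptyset$ to $\{1,\dots,m-1\}$. Hence
\[
\Phi_{\pi_0}'(1)=\sum_{\sigma\in\pi_0}c_\sigma\,\kappa(J_m(\sigma))
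\]
is a nonzero linear form on $\mathcal H$, unless $\Phi_{\pi_0}$ is a nonzero constant. In both cases the condition holds generically.

\emph{Step 2: a squarefree polynomial.} Fix an integer point $\kappa$ satisfying the three conditions, and regard $z=(z_1,\dots,z_{m-1})$ as variables. Let $\Theta$ be the greatest common divisor of the $\Phi_\pi$ in $\CCC[\zeta^{\pm1}]$, and write
\[
\Psi(z,\zeta)=\sum_\pi z^{w_\pi}\Phi_\pi(\zeta)=\Theta(\zeta)\,\Psi_1(z,\zeta).
\]
The exponents of $\Psi$ are images of the vectors $v(\sigma)$ under a linear isomorphism. By $(*)$, a line not parallel to the $\zeta$-axis contains at most two of them.

We claim that $\Psi_1$ is squarefree in the ring of Laurent polynomials. Suppose that $g^2$ divides $\Psi_1$, where $g$ is not a unit. Since the $w_\pi$ are distinct and the $\Phi_\pi/\Theta$ have no common factor, $g$ is not a monomial times a polynomial in $\zeta$ alone. So the Newton polytope of $g$ has an edge $e$ not parallel to the $\zeta$-axis.

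Choose a linear functional whose maximum on this polytope is attained exactly on $e$. Choose it generically, so that it separates any two exponents of $\Psi$ whose difference is not parallel to $e$. Take initial forms with respect to this functional, that is, keep the terms on which it is maximal. Initial forms are multiplicative.

Up to monomial factors, the initial forms of $g$ and $\Psi$ are polynomials in one variable, namely a primitive monomial in the direction of $e$. That of $g$ has a nonzero root, so that of $\Psi$ has a nonzero multiple root. But the initial form of $\Psi$ has at most two terms, and the nonzero roots of such a polynomial are simple. This proves the claim.

\emph{Step 3: the choice of $p$ and $z$.} By Gauss's lemma, $\Psi_1$ is squarefree in $\CCC(z)[\zeta^{\pm1}]$. Hence there are Laurent polynomials $g_1,g_2$ such that
\[
g_1\Psi_1+g_2\,\frac{\partial\Psi_1}{\partial\zeta}=\Delta(z)
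\]
is a nonzero Laurent polynomial in $z$ alone. Also $\Psi_1(z,1)$ is not identically zero, because the $\Phi_\pi/\Theta$ have no common zero.

For a sufficiently large prime $p$, no primitive $p$th root of unity is a zero of $\Theta$, and there are $p$th roots of unity $z_i$ with $\Delta(z)\Psi_1(z,1)\ne0$. With these choices, $\Phi=\Theta\cdot\Psi_1(z,\cdot)$ is nonzero. A zero of $\Phi$ at a primitive $p$th root of unity comes from $\Psi_1$, and it is simple because $\Delta(z)\ne0$. At $\zeta=1$, the order of $\Phi$ equals that of $\Theta$, which is at most one because $\Theta$ divides $\Phi_{\pi_0}$. This proves (2).

If $f$ is not a sum of commutators, then $\Phi_\pi(1)\ne0$ for some $\pi$ by \eqref{cyclic}. So $\Theta(1)\ne0$, which proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f$ is linear in $x_m$, we may assume that $\|A_k\|\le1$ for all $k$. Fix the data of Lemma \ref{laurent}. Put $\omega=e^{2\pi i/p}$, write $z_i=\omega^{l_i}$, and let $l=l_1+\dots+l_{m-1}$. Define $D,U\in M_p(\CCC)$ by $De_a=\omega^ae_a$ and $Ue_a=e_{a-1}$, with subscripts modulo $p$. Then $UD=\omega DU$.

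Take $\M=M_p(\CCC)\otimes\N$ and $F_1,\dots,F_M$ from Lemma \ref{diagonal}.

\emph{Step 1: the substitution.} Let $y\in\N$ be invertible, write ${\rm Ad}\,y(Z)=yZy^{-1}$, and set
\begin{equation}\label{Xi}
X_i=D^{l_i}U^{\kappa_i}\otimes y^{\kappa_i}\qquad(1\le i<m).
\end{equation}
For $0\le j,d<p$ and $Z\in\N$, we claim that
\begin{equation}\label{symbol}
f\big(X_1,\dots,X_{m-1},\,D^{j-l}U^{\kappa_m+d}\otimes Zy^{\kappa_m}\big)
=D^jU^d\otimes\Phi_d(\omega^j{\rm Ad}\,y)(Z),
\end{equation}
where
\[
\Phi_d(\zeta)=\sum_\sigma c_\sigma\,\zeta^{v_m(\sigma)}
\prod_{i<m}z_i^{v_i(\sigma)-v_m(\sigma)}\prod_{i<m,\ i\notin J_m(\sigma)}z_i^d .
\]
Indeed, consider the word corresponding to $\sigma$. Since $\sum_i\kappa_i=0$, its second tensor factor is $({\rm Ad}\,y)^{v_m(\sigma)}(Z)$. In the first tensor factor, move all powers of $D$ to the left. This gives $D^jU^d$ multiplied by $\omega$ raised to the power
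\[
\sum_{i<m}l_iv_i(\sigma)+(j-l)v_m(\sigma)+d\sum_{i<m,\ i\notin J_m(\sigma)}l_i .
\]
This proves \eqref{symbol}.

We have $\Phi_0=\Phi$. By Lemma \ref{laurent}(1), the exponent $v_m(\sigma)$ determines the set $J_m(\sigma)$. So each coefficient of $\Phi_d$ is a root of unity times the corresponding coefficient of $\Phi$. In particular, $\Phi_d\ne0$ for every $d$.

Expand
\[
A_k=\sum_{j,d=0}^{p-1}D^jU^d\otimes A_{k,j,d},\qquad\|A_{k,j,d}\|\le1.
\]
By \eqref{symbol} and linearity in $x_m$, it suffices to choose $y$ and to solve the equations
\begin{equation}\label{goal}
\Phi_d(\omega^j{\rm Ad}\,y)(Z)=A_{k,j,d}
\end{equation}
with a bound on $\|Z\|$ depending only on $f$ and $n$.

\emph{Step 2: the choice of $y$.} For $d\ne0$, the operator $A_{k,j,d}$ is a linear combination of off-diagonal entries of $A_k$. For $d=0$ we have $A_{k,j,0}=\frac1p\sum_a\omega^{-ja}(A_k)_{aa}$. Lemma \ref{diagonal} therefore gives
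\begin{equation}\label{blocks}
F_\nu A_{k,j,d}F_\nu=0\quad(d\ne0),\qquad
\tau_{F_\nu}(F_\nu A_{k,j,0}F_\nu)=
\begin{cases}\tau(A_k)&j=0,\\0&j\ne0.\end{cases}
\end{equation}

Let $\mathcal J=\{j:0\le j<p,\ \Phi(\omega^j)=0\}$. If $0\in\mathcal J$, then $f$ is a sum of commutators by Lemma \ref{laurent}(3), and so $\tau(A_k)=0$. Thus $F_\nu A_{k,j,0}F_\nu$ has trace zero for every $j\in\mathcal J$.

Apply Proposition \ref{common} in each corner $F_\nu\N F_\nu$ and take the direct sum. We obtain a normal contraction $Y\in\N$ commuting with every $F_\nu$, and operators $T_{k,j,\nu}\in F_\nu\N F_\nu$ of norm at most $C_{np}$, such that
\begin{equation}\label{comm}
F_\nu A_{k,j,0}F_\nu=\partial(T_{k,j,\nu})\qquad(j\in\mathcal J).
\end{equation}
Here $\partial(T)=YT-TY$. The map $\partial$ has norm at most $2$ and preserves each space $F_\nu\N F_{\nu'}$.

Since every $\Phi_d$ is nonzero, there is $\lambda\in\CCC$ with $|\lambda|=1$ such that
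\begin{equation}\label{lambda}
\Phi_d(\omega^j\lambda^u)\ne0\qquad(0\le j,d<p,\ \ 0<|u|<M).
\end{equation}
For a small $\eta>0$, to be fixed below, put
\[
y=e^{\eta Y}\sum_{\nu=1}^M\lambda^\nu F_\nu .
\]
This operator is normal and invertible. On $F_\nu\N F_{\nu'}$ we have ${\rm Ad}\,y=\lambda^{\nu-\nu'}e^{\eta\partial}$. So on this space
\[
\Phi_d(\omega^j{\rm Ad}\,y)=g(\eta\partial),\qquad\text{where}\quad g(w)=\Phi_d(\omega^j\lambda^{\nu-\nu'}e^w).
\]

\emph{Step 3: solving \eqref{goal} on each block.} Let $g(w)=\sum_ua_uw^u$ be an entire function with $a_0\ne0$. If $\sum_{u\ge1}|a_u|(2\eta)^u\le|a_0|/2$, then $g(\eta\partial)$ is invertible and its inverse has norm at most $2/|a_0|$. We apply this to finitely many functions, all determined by $f$ and $n$. So $\eta$ can be chosen depending only on $f$ and $n$. There are three cases.

(a) $\nu\ne\nu'$; or $\nu=\nu'$, $d=0$ and $j\notin\mathcal J$. Then $g(0)\ne0$, by \eqref{lambda} or by the definition of $\mathcal J$. Take $Z=g(\eta\partial)^{-1}(F_\nu A_{k,j,d}F_{\nu'})$ on this block.

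(b) $\nu=\nu'$ and $d\ne0$. The right side is zero by \eqref{blocks}. Take $Z=0$ on this block.

(c) $\nu=\nu'$, $d=0$ and $j\in\mathcal J$. The zero of $\Phi$ at $\omega^j$ is simple, so $g(w)=w\,\tilde g(w)$ with $\tilde g$ entire and $\tilde g(0)\ne0$. By \eqref{comm}, we may take $Z=\eta^{-1}\tilde g(\eta\partial)^{-1}(T_{k,j,\nu})$ on this block.

Adding the $M^2$ blocks gives a solution $Z_{k,j,d}$ of \eqref{goal}, with norm bounded in terms of $f$ and $n$. We also take $\eta$ so small that $e^{\eta|\kappa_i|}\le2$ for $1\le i\le m$. Then the operators \eqref{Xi} are normal, invertible and of norm at most $2$. The operators
\[
Z_k=\sum_{j,d}D^{j-l}U^{\kappa_m+d}\otimes Z_{k,j,d}\,y^{\kappa_m}
\]
satisfy $f(X_1,\dots,X_{m-1},Z_k)=A_k$, and their norms are bounded in terms of $f$ and $n$.

Finally, a sum of commutators takes only values of trace zero. This gives the description of $f(\M)$.
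\end{proof}

\section{Applications}

Put $K_f=2^{m-1}K(f,1)$. The first application removes the assumption that $\M$ is a factor.

\begin{Theorem}\label{center}
Let $\M$ be a von Neumann algebra of type ${\rm II}_1$ with center-valued trace $T$, and let $f\ne0$ be multilinear. Then $f(\M)=\ker T$ if $f$ is a sum of commutators, and $f(\M)=\M$ otherwise. Every $A\in f(\M)$ can be written as $f(X_1,\dots,X_m)$ with $\|X_1\|\cdots\|X_m\|\le K_f\|A\|$.
\end{Theorem}

\begin{proof}
Let $A\in\M$, with $T(A)=0$ if $f$ is a sum of commutators. We solve $f(X_1,\dots,X_m)=A$ subject to
\begin{equation}\label{bounds}
\|X_i\|\le2\quad(i<m),\qquad\|X_m\|\le K(f,1)\|A\|.
\end{equation}
These bounds are preserved by direct sums. So we may assume that $\M$ has a faithful normal tracial state.

Choose an increasing sequence of unital subalgebras of $\M$ isomorphic to $M_{2^k}(\CCC)$. If $T(A)=0$, then Dixmier's approximation theorem gives countably many unitaries such that $0$ lies in the norm closed convex hull of the corresponding conjugates of $A$. Let $\M_0$ be the von Neumann algebra generated by $A$, the matrix algebras, and these unitaries when $T(A)=0$.

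The algebra $\M_0$ is finite, has separable predual, and has no type I summand. If $T(A)=0$, its center-valued trace also vanishes on $A$. Write $\M_0=\int^\oplus\M_x\,d\mu(x)$ as a direct integral of type ${\rm II}_1$ factors on a fixed separable Hilbert space, over a standard measure space.

By Theorem \ref{main}, for almost every $x$ the equation $f(X_1,\dots,X_m)=A_x$ has a solution in $\M_x$ satisfying \eqref{bounds}. After a null set is discarded, the set of all such $(x,X_1,\dots,X_m)$ is Borel, where bounded sets of operators carry the strong-$*$ topology. The measurable selection theorem gives a measurable field of solutions; see \cite[Chapter IV, \S8, and Appendix]{Ta}. Its direct integral is the required solution.
\end{proof}

The criterion \eqref{cyclic} is easy to check in examples.

\begin{Corollary}
Let $\M$ be a von Neumann algebra of type ${\rm II}_1$. The following statements hold, with the norm bound of Theorem \ref{center}.
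\begin{enumerate}
\item Every nonzero multilinear Lie polynomial of degree at least two has image $\ker T$.
\item The standard polynomial $\sum_\sigma{\rm sgn}(\sigma)x_{\sigma(1)}\cdots x_{\sigma(m)}$ has image $\ker T$ if $m$ is even, and image $\M$ if $m$ is odd.
\item If $f_1,f_2$ are nonzero multilinear polynomials, then every element of $\M$ is the product of a value of $f_1$ and a value of $f_2$.
\end{enumerate}
\end{Corollary}

\begin{proof}
A Lie polynomial of degree at least two is a sum of commutators, which gives (1). Rotating a word by one letter multiplies its sign by $(-1)^{m-1}$, so (2) follows from \eqref{cyclic}.

For (3), write $f_1$ and $f_2$ in disjoint sets of variables. Each rotation class contains at most one monomial of $f_1f_2$. So $f_1f_2$ is not a sum of commutators.
\end{proof}

For the last application, let $\|\cdot\|_2$ denote the normalized Hilbert--Schmidt norm on $M_q(\CCC)$.

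\begin{Corollary}
Let $f\ne0$ be multilinear and let $\varepsilon>0$. There is $q_0$ with the following property. Let $q\ge q_0$, and let $A\in M_q(\CCC)$ be a contraction, of trace zero if $f$ is a sum of commutators. Then there are $X_1,\dots,X_m\in M_q(\CCC)$ with
\[
\|X_1\|\cdots\|X_m\|\le K_f,\qquad\|f(X_1,\dots,X_m)-A\|_2\le\varepsilon.
\]
\end{Corollary}

\begin{proof}
Otherwise there are counterexamples $A_k\in M_{q_k}(\CCC)$ with $q_k\to\infty$. The tracial ultraproduct of these algebras along a free ultrafilter is a type ${\rm II}_1$ factor. Apply Theorem \ref{main} to the element represented by $(A_k)$, and lift the solution without increasing norms. The $\|\cdot\|_2$-error tends to zero along the ultrafilter, which is a contradiction.
\end{proof}

\end{document}
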